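\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\coeff}{coeff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title{Hilbert's fourteenth problem for graded rings of dimension three over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

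\begin{abstract}
We solve the graded case of Zariski's form of Hilbert's fourteenth problem in transcendence degree three, over fields algebraic over $\F_p$: the ring is finitely generated exactly when each graded piece is a finite module over the degree zero part. In particular, over such a field every Weil divisor of Iitaka dimension at most two on a normal proper variety of any dimension has finitely generated section ring. We also prove a version over $\Z$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A field is called \emph{locally finite} if it is algebraic over $\F_p$ for some prime $p$. All gradings are by non-negative integers.

Zariski put Hilbert's fourteenth problem in the following form.

\begin{prob}[Hilbert, Zariski]\label{HZ}
Let $A$ be a normal domain, finitely generated over a field $k$, and let $k\subset L\subset\Frac A$ be a field. When is $A\cap L$ finitely generated over $k$?
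\end{prob}

It always is when $\trdeg_kL\leq2$, by \cite{zar54} and \cite{nagata}. Rees \cite{rees} found a counterexample of transcendence degree three. Zariski \cite{zar62} then found one which is graded with finite dimensional pieces, namely the section ring of a divisor on a surface. Both examples need a point of infinite order on an elliptic curve. Over a locally finite field there are no such points, and section rings on smooth projective surfaces are finitely generated, by \cite{zar62} and \cite{artin}. This fails on threefolds, by an example of Totaro \cite{totaro}.

We treat all non-trivially graded rings of transcendence degree three over these fields, with no bound on the dimension of $A$. The evident necessary condition turns out to be sufficient.

\begin{thm}\label{hilbert}
Let $A$ be a normal graded domain, finitely generated over a locally finite field $k$. Let $k\subset L\subset\Frac A$ be a field with $\trdeg_kL\leq3$, and suppose that $B=A\cap L$ is a graded subring with $B\neq B_0$. Then $B$ is finitely generated over $k$ if and only if every $B_n$ is a finite $B_0$-module. In particular $B$ is finitely generated if $A_0=k$.
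\end{thm}

For example, let $A$ be as above with $A_0=k=\overline{\F}_p$, and let $G$ be any group of $k$-automorphisms of $A$. If $A^G$ is graded and has transcendence degree at most three, then it is finitely generated. This covers all non-trivial homogeneous actions of the additive group when $\dim A=4$.

The geometric form of the result is as follows.

\begin{thm}\label{sections}
Let $X$ be a normal proper variety over a locally finite field, and let $D$ be a Weil $\Q$-divisor with $\kappa(X,D)\leq2$. Then
$$R(X,D)=\bigoplus_{n\geq0}H^0(X,\lfloor nD\rfloor)$$
is finitely generated.
\end{thm}

\begin{cor}\label{canonical}
Over a locally finite field of any characteristic, the log canonical ring of a normal proper pair with $\Q$-boundary and log Kodaira dimension at most two is finitely generated. No assumption on the dimension or on the singularities is needed.
\end{cor}

For klt threefolds over any algebraically closed field of characteristic $p>5$, finite generation of the log canonical ring is proved in \cite{waldron}. That paper also treats $\Q$-Cartier divisors of Iitaka dimension one in all dimensions. Abundance for threefolds with $p>42$ is proved in \cite{bwx}. These threefold results depend on the minimal model program. Corollary \ref{canonical} uses neither this nor a resolution of $X$. It does not address Kodaira dimension three or more, or larger base fields.

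The bound in Theorem \ref{sections} is really a bound on absolute dimension, so the same proof gives an arithmetic statement.

\begin{thm}\label{integers}
Let $X$ be a normal integral scheme, proper and flat over $\Z$, and let $D$ be a Weil $\Q$-divisor with $\kappa(X_\Q,D_\Q)\leq1$. Then $R(X,D)$ is a finitely generated $\Z$-algebra.
\end{thm}

The main step is valid over every field.

\begin{thm}\label{model}
Let $X$ be a normal proper variety over a field, and let $D$ be a Weil $\Q$-divisor with $\kappa(X,D)=2$. Then some Veronese subring of $R(X,D)$ is the section ring of a nef and big Cartier divisor on a regular projective surface.
\end{thm}

For Cartier divisors in characteristic zero, this reduction to a surface goes back to the work of Cutkosky \cite{cutkosky}, Fujita \cite{fujita} and Moriwaki \cite{moriwaki} on Zariski decompositions. The $\Q$-Cartier case of Theorem \ref{sections} can be obtained by combining their method with \cite{artin}. A Weil divisor cannot be pulled back, and in Theorem \ref{hilbert} there need be no proper variety at all. In these cases one only reaches an open subset of a surface, and the task is to bound the poles along the missing curves linearly in the degree.

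We first pass to a model which is equidimensional over a regular surface, a device used in \cite{moriwaki} and \cite{waldron}. This describes the ring by conditions along the curves of the surface, in the spirit of Nagata's description of $A\cap L$ as an ideal transform \cite{nagata}. We then adapt Bauer's construction of the Zariski decomposition \cite{bauer} to divisors in which some coefficients are infinite. Fujita vanishing shows that the resulting polyhedron is bounded when the graded pieces are finite. Finally the theorems of Keel and Witaszek show that its largest element is semi-ample. The last section shows that the hypotheses cannot be dropped.

\section{Preliminaries}

\subsection{Section rings}

Throughout, $\Lambda$ is a domain which is finitely generated over $\Z$ or over a field, and $S=\Spec\Lambda$. We call $\Lambda$ \emph{arithmetic} if it is finitely generated over $\Z$ or over a locally finite field. In that case all closed points of $S$ have locally finite residue fields.

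For a finitely generated extension $K$ of $\Frac\Lambda$, put
$$\dim_\Lambda K=\dim\Lambda+\trdeg(K/\Frac\Lambda).$$
This is the dimension of every integral $\Lambda$-scheme of finite type with function field $K$.

Let $X$ be a normal integral separated scheme of finite type over $\Lambda$ which dominates $S$. Write $K(X)$ for its function field. For a Weil $\Q$-divisor $D$ we set
$$H^0(X,D)=\{f\in K(X)^*:\Div(f)+D\geq0\}\cup\{0\}.$$
The Iitaka dimension of $D$ on the generic fibre is the transcendence degree over $\Frac\Lambda$ of the field generated by the quotients $f/g$, where $f,g$ are non-zero elements of $H^0(X,nD)$ for some $n>0$. It is $-\infty$ if there are no such elements.

\begin{defn}
For a field $K$ with $\Frac\Lambda\subset K\subset K(X)$, let
$$R_K(X,D)=\bigoplus_{n\geq0}\bigl(H^0(X,nD)\cap K\bigr)t^n\subset K[t].$$
We identify its graded pieces with $\Lambda$-submodules of $K$.
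\end{defn}

\begin{lem}\label{veronese}
Let $R$ be a graded domain over a Noetherian ring. If the Veronese subring $R^{(e)}=\bigoplus_nR_{ne}$ is finitely generated for some $e>0$, then so is $R$.
\end{lem}
\begin{proof}
For $0<i<e$ let $M_i=\bigoplus_nR_{i+ne}$. If $M_i$ contains a non-zero element $u$, multiplication by $u^{e-1}$ embeds $M_i$ in the Noetherian ring $R^{(e)}$. Hence $R$ is a finite $R^{(e)}$-module.
\end{proof}

\subsection{Birational models}

\begin{thm}[Flattening]\label{flatten}
Let $Y\to Z$ be a dominant morphism of finite type between integral Noetherian schemes. There is a blow-up $Z_1\to Z$ of a non-zero ideal such that the strict transform of $Y$ is flat over $Z_1$.
\end{thm}
\begin{proof}
This is \cite[I.5.2.2]{rg}, together with generic flatness.
\end{proof}

\begin{thm}[Resolution of surfaces]\label{resolve}
An excellent integral scheme of dimension two admits a projective birational morphism from a regular scheme.
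\end{thm}
\begin{proof}
See \cite{lipman}.
\end{proof}

\subsection{Nef divisors}

The terms ample, nef, big and semi-ample are understood relative to $S$.

\begin{thm}[Fujita vanishing]\label{vanishing}
Let $Z$ be projective over $S$, with an ample line bundle $\mathcal A$ and a coherent sheaf $\mathcal F$. There is $m_0$ such that
$$H^i(Z,\mathcal F\otimes\mathcal A^m\otimes\mathcal N)=0$$
for all $i>0$, all $m\geq m_0$ and all nef line bundles $\mathcal N$.
\end{thm}
\begin{proof}
The version over a Noetherian ring is \cite[Theorem 1.5]{keeler}.
\end{proof}

For a nef line bundle $\mathcal L$, let $\mathbb E(\mathcal L)$ be the closure of the union of the integral closed subschemes on which $\mathcal L$ is not big, with its reduced structure.

\begin{thm}[Keel, Witaszek]\label{KW}
Let $Z$ be projective over $S$ and let $\mathcal L$ be a nef line bundle. Then $\mathcal L$ is semi-ample if and only if its restrictions to $\mathbb E(\mathcal L)$ and to $Z_\Q=Z\otimes_\Z\Q$ are semi-ample.
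\end{thm}
\begin{proof}
Over a field of positive characteristic this is \cite[Theorem 0.2]{keel}. Over an excellent base it is \cite[Theorem 1.2]{witaszek}.
\end{proof}

\begin{lem}\label{torsion}
A numerically trivial line bundle on a projective scheme over a locally finite field is torsion.
\end{lem}
\begin{proof}
See \cite[Lemma 2.16]{keel}.
\end{proof}

By a \emph{surface over $S$} we mean a regular integral scheme $Z$ of dimension two which is projective over $S$ and dominates it. Its prime divisors have dimension one, and we call them \emph{curves}. A curve is \emph{vertical} if it maps to a closed point of $S$. Any other curve is proper and quasi-finite over $S$, hence affine. A divisor on $Z$ is nef exactly when it has non-negative degree on each vertical curve. When $\Lambda$ is a field, all curves are vertical.

\begin{lem}\label{semiample}
Let $\Lambda$ be arithmetic and let $Z$ be a surface over $S$. Let $P$ be a nef divisor such that $P\sim H+E$, with $H$ ample and $E$ effective. Then $P$ is semi-ample.
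\end{lem}
\begin{proof}
The divisor $P$ is big on $Z$ and on every integral closed subscheme which is finite over $S$. So $\mathbb E(P)$ is the union of the vertical curves $C$ with $P\cdot C=0$. These are components of $E$, so there are finitely many. Each connected component of $\mathbb E(P)$ is therefore a projective curve over a locally finite field, and $P$ is torsion on it by Lemma \ref{torsion}.

If $Z_\Q$ is non-empty, it is integral of dimension one. It is then either affine, or a projective curve over a number field on which $P$ has positive degree. In both cases $P|_{Z_\Q}$ is ample. Now apply Theorem \ref{KW}.
\end{proof}

\section{Descent to a surface}

In this section $\Lambda$ need not be arithmetic. We fix $X$, an effective Weil divisor $D$, and a field $\Frac\Lambda\subset K\subset K(X)$ with $\dim_\Lambda K=2$. Write $R=R_K(X,D)$. As $D$ is effective, $R_0\subset R_1\subset\cdots$, and $R_\infty=\bigcup_nR_n$ is a subring of $K$.

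\begin{prop}\label{descent}
There are a surface $Z$ over $S$ with function field $K$, a finite set $\Delta$ of curves on $Z$, and rational numbers $d_C\geq0$ for the curves $C\notin\Delta$, almost all zero, such that
\begin{equation}\label{conditions}
R_n=\{f\in K:\ord_C(f)\geq-nd_C\text{ for all }C\notin\Delta\}
\end{equation}
for every $n\geq0$.
\end{prop}
\begin{proof}\

\textit{Step 1}: We construct $Z$, together with a model of $X$ which is flat over it.\smallskip

Choose an integral projective $\Lambda$-scheme $Z_0$ with function field $K$. Let $X_0\subset X\times_SZ_0$ be the closure of the graph of the rational map $X\dashrightarrow Z_0$. By Theorem \ref{flatten} there is a blow-up $Z_1\to Z_0$ such that the strict transform $X_1$ of $X_0$ is flat over $Z_1$. Let $Z\to Z_1$ be a resolution as in Theorem \ref{resolve}, and put $X'=X_1\times_{Z_1}Z$.

The morphism $g\colon X'\to Z$ is flat, and its generic fibre is that of $X_0\to Z_0$. Hence $X'$ is integral. The morphism $X'\to X$ is proper and birational. Since $X$ is normal, it is an isomorphism over an open set $X^\circ\subset X$ containing all points of codimension one. We regard $X^\circ$ as an open subset of $X'$.\medskip

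\textit{Step 2}: We compare the prime divisors of $X$ with the curves of $Z$.\smallskip

Let $\Gamma$ be a prime divisor of $X$ with generic point $x$. Flatness gives $\dim\OO_{Z,g(x)}\leq\dim\OO_{X,x}=1$. So either $\ord_\Gamma$ is trivial on $K$, or
$$\ord_\Gamma|_K=e_\Gamma\ord_C$$
for a curve $C$ and an integer $e_\Gamma>0$. In the second case we say that $\Gamma$ \emph{lies over} $C$. Only finitely many $\Gamma$ lie over a given $C$, because a uniformiser of $C$ vanishes along all of them.

Let $\Delta$ be the set of curves with no prime divisor of $X$ lying over them. The set $g(X^\circ)$ is open and non-empty. If it contains the generic point of $C$, then by flatness any generic point of the fibre of $g|_{X^\circ}$ over that point has codimension one in $X$. So the curves of $\Delta$ lie in $Z\setminus g(X^\circ)$, and $\Delta$ is finite.

For $C\notin\Delta$ set
$$d_C=\min\{\coeff_\Gamma(D)/e_\Gamma:\Gamma\text{ lies over }C\}.$$
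This is zero unless a component of $D$ lies over $C$. An element $f\in K$ belongs to $R_n$ if and only if $\ord_\Gamma(f)\geq-n\coeff_\Gamma(D)$ for all $\Gamma$. When $\ord_\Gamma$ is trivial on $K$ this holds automatically, as $D\geq0$. The remaining conditions are those of \eqref{conditions}.
\end{proof}

Formula \eqref{conditions} places no restriction on the poles along $\Delta$. The next two lemmas supply one.

\begin{lem}\label{multiplier}
Assume $\Frac R_\infty=K$, and let $G$ be a divisor on $Z$. There are $h\in K^*$ and $n>0$ such that
$$h\cdot H^0(Z,G+N)\subset R_n$$
for every divisor $N$ whose components belong to $\Delta$.
\end{lem}
\begin{proof}
Let $C\notin\Delta$ be a curve with $d_C=0$. The valuation $\ord_C$ is non-negative on $R_\infty$ and non-trivial on $K=\Frac R_\infty$. Hence some non-zero element of $R_\infty$ vanishes along $C$. A product of powers of such elements, taken over the components of $G$ of this kind, gives a non-zero $h\in R_\infty$ with
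$$\ord_C(h)\geq\coeff_C(G)\quad\text{whenever }C\notin\Delta\text{ and }d_C=0.$$
Only finitely many $C\notin\Delta$ have $d_C>0$. So for large $n$ we have $\ord_C(h)-\coeff_C(G)\geq-nd_C$ for all $C\notin\Delta$. The claim follows from \eqref{conditions}.
\end{proof}

\begin{lem}\label{growth}
Let $Z$ be any surface over $S$, let $H$ be an ample divisor, and let $N$ be a non-zero effective nef divisor. For all sufficiently large $m$, the chain
$$H^0(Z,mH)\subset H^0(Z,mH+N)\subset H^0(Z,mH+2N)\subset\cdots$$
is strictly increasing.
\end{lem}
\begin{proof}
Let $C$ be a component of $N$ and write $M_j=mH+jN$ for $j\geq0$. By Theorem \ref{vanishing}, for large $m$ we have $H^1(Z,\OO_Z(M_j-C))=0$ for all $j$. So the restriction map
$$H^0(Z,M_j)\to H^0(C,\OO_C(M_j))$$
is surjective.

If $C$ is affine, the target is non-zero. If $C$ is vertical, then
$$\chi(C,\OO_C(M_j))=M_j\cdot C+\chi(\OO_C)\geq mH\cdot C+\chi(\OO_C),$$
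so the target is non-zero for all $j$ once $m$ is large. Thus $H^0(Z,M_j-C)$ is a proper submodule of $H^0(Z,M_j)$. For $j\geq1$ it contains $H^0(Z,M_{j-1})$.
\end{proof}

\begin{prop}\label{nefpart}
Assume that $\Frac R_\infty=K$ and that every $R_n$ is a finite $\Lambda$-module. Then there is an effective nef $\Q$-divisor $P$ on $Z$ such that
$$R_n=H^0(Z,nP)\quad\text{for all }n\geq0.$$
Moreover some positive multiple of $P$ is linearly equivalent to the sum of an ample divisor and an effective divisor.
\end{prop}
\begin{proof}
Let $T$ be the finite set consisting of $\Delta$ and the curves $C\notin\Delta$ with $d_C>0$. Let $\mathcal P\subset\R^T$ be the set of $\R$-divisors $Q=\sum_{C\in T}q_CC$ satisfying:
\begin{itemize}
\item $q_C\geq0$ for all $C\in T$;
\item $q_C\leq d_C$ for all $C\in T\setminus\Delta$;
\item $Q\cdot C\geq0$ for all vertical $C\in T$.
\end{itemize}
This is a rational polyhedron containing $0$. Its elements are nef, since an effective divisor has non-negative degree on every vertical curve which is not one of its components.\medskip

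\textit{Step 1}: The polyhedron $\mathcal P$ is bounded.\smallskip

If not, its recession cone contains a non-zero integral vector. This is a non-zero effective nef divisor $N$ whose components belong to $\Delta$. Choose $H$ and $m$ as in Lemma \ref{growth}, and apply Lemma \ref{multiplier} to $G=mH$. The modules $h\cdot H^0(Z,mH+jN)$, for $j\geq0$, form a strictly increasing chain inside a single $R_n$. This is impossible because $R_n$ is a Noetherian $\Lambda$-module.\medskip

\textit{Step 2}: The polyhedron $\mathcal P$ has a largest element $P$, and $P$ is rational.\smallskip

This step is Bauer's argument \cite{bauer}. Let $Q_1,Q_2\in\mathcal P$, and let $Q$ be their coefficientwise maximum. Given a vertical curve $C$, choose $i$ such that $Q$ and $Q_i$ have the same coefficient along $C$. Then $Q-Q_i$ is effective and does not contain $C$, so $Q\cdot C\geq Q_i\cdot C\geq0$. Hence $Q\in\mathcal P$.

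By Step 1 the sum of the coefficients attains its maximum on $\mathcal P$, say at $P$. For any $Q\in\mathcal P$ the divisor $\max(P,Q)$ lies in $\mathcal P$, so it equals $P$. Thus $Q\leq P$. In particular $P$ is the only point where the maximum is attained. It is therefore a vertex of $\mathcal P$, and so it is rational.\medskip

\textit{Step 3}: We identify the sections of $nP$.\smallskip

By \eqref{conditions}, $H^0(Z,nP)\subset R_n$. Conversely let $n>0$ and $0\neq f\in R_n$. Write $\Div(f)=F_0-F_\infty$ on $Z$, where $F_0$ and $F_\infty$ are effective and have no common component. These two divisors are linearly equivalent and no curve lies in both, so $F_\infty$ is nef. By \eqref{conditions} we get $\frac1nF_\infty\in\mathcal P$. Hence $F_\infty\leq nP$, that is, $f\in H^0(Z,nP)$.

If $0\neq f\in R_0$, the same argument shows that every positive multiple of $F_\infty$ lies in $\mathcal P$. So $F_\infty=0$ by Step 1.

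Finally let $H$ be very ample. Lemma \ref{multiplier} gives $h$ and $n$ with $h\cdot H^0(Z,H)\subset H^0(Z,nP)$, and we may enlarge $n$ so that $nP$ is integral. As $H$ has no fixed components, $\Div(h)-H+nP\geq0$. This proves the last assertion.
\end{proof}

\section{Proof of main results}

The three finiteness theorems of the introduction are special cases of one statement.

\begin{thm}\label{general}
Let $\Lambda$ be arithmetic, let $X$ be a normal integral separated scheme of finite type over $\Lambda$ which dominates $S$, and let $D$ be a Weil $\Q$-divisor on $X$. Let $\Frac\Lambda\subset K\subset K(X)$ be a field with $\dim_\Lambda K\leq2$. If every graded piece of $R_K(X,D)$ is a finite $\Lambda$-module, then $R_K(X,D)$ is a finitely generated $\Lambda$-algebra.
\end{thm}

\begin{proof}
Write $R=R_K(X,D)$. If $R=R_0$ there is nothing to prove. Otherwise choose $e>0$ with $eD$ integral and $R_e\neq0$, and choose $0\neq s\in R_e$. Division by $s^n$ in degree $n$ identifies $R^{(e)}$ with $R_K(X,eD+\Div(s))$. By Lemma \ref{veronese} we may therefore assume that $D$ is effective and integral. Replacing $K$ by $\Frac R_\infty$ does not change $R$, so we may also assume $K=\Frac R_\infty$.

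Next we reduce to the case $\dim_\Lambda K=2$. Let $u$ be the coordinate on $\PP^1$. On $\widetilde X=X\times_S\PP^1_S$, let $\widetilde D$ be the sum of the flat pullback of $D$ and the divisor $\{u=\infty\}$. The elements of $H^0(\widetilde X,n\widetilde D)$ are the polynomials in $u$ of degree at most $n$ with coefficients in $H^0(X,nD)$. Since $K(u)\cap K(X)[u]=K[u]$, we get
$$R_{K(u)}(\widetilde X,\widetilde D)_n=\bigoplus_{i=0}^nR_nu^i.$$
These are finite $\Lambda$-modules, and together they generate the field $K(u)$. Setting $u=0$ maps this ring onto $R$. So we may replace $(X,D,K)$ by $(\widetilde X,\widetilde D,K(u))$, at most twice, to arrange $\dim_\Lambda K=2$.

Now Propositions \ref{descent} and \ref{nefpart} give $R=R(Z,P)$. By Lemma \ref{semiample}, some multiple $mP$ is a globally generated Cartier divisor. The section ring of such a divisor on a projective $\Lambda$-scheme is finitely generated. Thus $R^{(m)}$ is finitely generated, and so is $R$ by Lemma \ref{veronese}.
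\end{proof}

\begin{proof}[Proof of \ref{hilbert}]
The graded pieces of a finitely generated graded algebra are finite over its degree zero part, so one implication is clear.

For the other, choose $e>0$ and $0\neq s\in B_e$. Let $K\subset L$ be the field of quotients of homogeneous elements of $B$ of equal degree. As $s$ has positive degree, it is transcendental over $K$. So $\trdeg_kK\leq2$. We have $B_0=A\cap K$, and this is finitely generated over $k$ by the theorem of Zariski and Nagata recalled after Problem \ref{HZ}.

Take $\Lambda=B_0$, $X=\Spec A$ and $D=\Div(s)$. Then $\Lambda$ is arithmetic and $\dim_\Lambda K=\trdeg_kK\leq2$. Since $A$ is normal,
$$H^0(X,nD)\cap K=\{f\in K:fs^n\in A\}=s^{-n}B_{ne}.$$
So $R_K(X,D)\cong B^{(e)}$, and the result follows from Theorem \ref{general} and Lemma \ref{veronese}. If $A_0=k$, then every $A_n$ is finite dimensional, and so the condition on the $B_n$ holds.
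\end{proof}

\begin{proof}[Proof of \ref{sections}, \ref{canonical} and \ref{integers}]
Let $\Lambda$ be the base field or $\Z$, respectively. The graded pieces of $R(X,D)$ are finite over $\Lambda$ because $X$ is proper. We may assume that some positive multiple of $D$ has a section. As in the proof of Theorem \ref{general}, we may then assume that $D$ is effective and integral. This does not change the Iitaka dimension.

Let $K$ be the field generated by all the $H^0(X,nD)$. Then $R(X,D)=R_K(X,D)$, and the hypothesis on $\kappa$ says that $\dim_\Lambda K\leq2$. So Theorem \ref{general} applies. Corollary \ref{canonical} is the case where $D$ is the log canonical divisor.
\end{proof}

\begin{proof}[Proof of \ref{model}]
Let $\Lambda$ be the base field. After passing to a Veronese subring we may again assume that $D$ is effective and integral. With $K$ as in the previous proof, $\dim_\Lambda K=2$, and Propositions \ref{descent} and \ref{nefpart} apply. A sufficiently divisible multiple of $P$ is the required divisor.
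\end{proof}

\section{Examples}

The following examples rest on constructions of Zariski and Totaro. We use the fact that a nef and big divisor on a normal projective variety has finitely generated section ring only if it is semi-ample \cite[2.3.15]{laz}. Its proof uses only Fujita vanishing, so it is valid in every characteristic.

\begin{exa}[The base field]
Let $k$ be algebraically closed and not locally finite. Choose a smooth plane cubic over $k$ with a point of infinite order. Blow up twelve points on it, chosen so that $D=4H-\sum E_i$ is non-torsion on the strict transform of the cubic. Here $H$ is the class of a line. Then $D$ is nef and big but not semi-ample \cite{zar62}. So Theorem \ref{sections} fails over $k$.
\end{exa}

\begin{exa}[The dimension]
Totaro \cite{totaro} constructs a nef and big line bundle on a smooth projective threefold over $\overline{\F}_p$ which is not semi-ample. So Theorem \ref{sections} fails for $\kappa=3$.
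\end{exa}

\begin{exa}[The graded pieces]
The finiteness condition in Theorem \ref{hilbert} is not automatic. By \cite[Theorem 6.1]{totaro} there is a smooth projective surface $Z$ over $k=\overline{\F}_p$ with an irreducible curve $C$ such that $C^2=0$ and $h^0(Z,jC)=1$ for all $j\geq0$. Let $U=Z\setminus C$, let $H$ be ample on $Z$, and put $B=R(U,H)$. Then $B_0=k$. By Lemma \ref{growth} with $N=C$, the space $B_m$ is infinite dimensional for large $m$. So $B$ is not finitely generated.

To write $B$ in the form $A\cap L$, choose a smooth surjection $\pi\colon W\to U$ from an affine variety, for instance a Jouanolou torsor \cite{jouanolou}. The ring $A=\bigoplus_nH^0(W,n\pi^*H)t^n$ is the symmetric algebra of an invertible module on $W$, so it is normal and finitely generated. Since $\pi$ is faithfully flat, $B=A\cap L$ for $L=K(Z)(t)$, and this field has transcendence degree three.
\end{exa}

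\end{document}
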